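\documentclass[11pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The two-point form of the Monge--Amp\`ere condition]{Isoperimetric functional inequalities on product spaces: the two-point form of the Monge--Amp\`ere condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Volberg derived a family of Gaussian inequalities from one Monge--Amp\`ere type condition. We find the optimal two-point inequality equivalent to that condition. It gives a sharp inequality on the Hamming cube which contains their theorem as a limit case. We also prove a version for arbitrary product measures.
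\end{abstract}

\maketitle

\section{Introduction: a function and its discrete gradient}

An inequality on the Hamming cube is stronger than its Gaussian limit, and it usually needs a proof of its own. Here we lift the whole class of Gaussian inequalities found in \cite{IV} to the cube, and we compute the best constant with which this can be done.

Let $\Omega\subset\R$ be a nondegenerate interval and $\R_+=[0,\infty)$. We call a continuous function $M:\Omega\times\R_+\to\R$ \emph{admissible} if
\begin{align}\label{MA}
\begin{pmatrix} M_{xx}+\frac{M_y}{y} & M_{xy}\\ M_{xy} & M_{yy}\end{pmatrix}\leq 0
\end{align}
in the sense of distributions in the interior of its domain. The main theorem of Ivanisvili and Volberg \cite{IV} says that if $\Omega$ is compact, $M$ is admissible and $M(x,\sqrt y)\in C^2(\Omega\times\R_+)$, then the standard Gaussian measure $\gamma$ satisfies
\begin{align}\label{gauss}
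\int_{\R^n}M(f,\|\nabla f\|_2)\,d\gamma\leq M\Big(\int_{\R^n}f\,d\gamma,0\Big)\quad\text{for all smooth } f:\R^n\to\Omega.
\end{align}

Equip $\{-1,1\}^n$ with the uniform measure. For a function $f$ on it set $\partial_jf=\frac12(f|_{x_j=1}-f|_{x_j=-1})$ and $\nabla f=(\partial_1f,\dots,\partial_nf)$. The norms
\begin{align*}
\|\nabla f\|_2=\Big(\sum_j(\partial_jf)^2\Big)^{1/2},\qquad \|\nabla f\|_\infty=\max_j|\partial_jf|
\end{align*}
are taken pointwise, so both are functions on the cube. Let $\kappa=1.3069\ldots$ be the positive root of
\begin{align*}
\kappa\int_0^\kappa e^{t^2/2}\,dt=e^{\kappa^2/2}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{main}
If $M$ is admissible, then for all $n\geq1$ and all $f:\{-1,1\}^n\to\Omega$
\begin{align}\label{cube}
\E\, M\big(f,\ \|\nabla f\|_2+(\kappa-1)\|\nabla f\|_\infty\big)\leq M(\E f,0).
\end{align}
Moreover, given $\alpha,\beta\geq0$, the inequality
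\begin{align}\label{ab}
\E\, M\big(f,\ \alpha\|\nabla f\|_2+\beta\|\nabla f\|_\infty\big)\leq M(\E f,0)
\end{align}
holds for all admissible $M$, all $n$ and all $f$ if and only if $\alpha\geq1$ and $\alpha+\beta\geq\kappa$. These conditions remain necessary if one requires $M(x,\sqrt y)\in C^2$.
\end{theorem}

In particular, the literal analogue of \eqref{gauss} on the cube is false, and $\kappa$ is the smallest factor in front of $\|\nabla f\|_2$ that makes it true. The term $\|\nabla f\|_\infty$ disappears in the central limit theorem, so \eqref{cube} gives back the theorem of \cite{IV} with no loss in the constant.

\begin{corollary}\label{cor}
If $\Omega$ is compact, then \eqref{gauss} holds for every admissible $M$, smooth or not.
\end{corollary}

Now let $\mu_1\otimes\dots\otimes\mu_n$ be any product of probability measures. Denote by $\E_j$ the average in the $j$-th variable, and by $\osc_jf$ the essential supremum minus the essential infimum of $f$ in that variable. Set $\osc f=\max_j\osc_jf$ and
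\begin{align}\label{sigma}
\sigma(f)^2=\sum_{j=1}^n\sigma_j(f)^2,\qquad \sigma_j(f)^2=\frac13(f-\E_jf)^2+\frac23\,\E_j(f-\E_jf)^2 .
\end{align}
On the uniform cube $\sigma(f)=\|\nabla f\|_2$.

\begin{theorem}\label{prod}
Let $M$ be admissible, and let $f$ be a measurable function on a product probability space with values in a compact subinterval of $\Omega$. Then
\begin{align}\label{proda}
\E\, M\big(f,\sigma(f)+\osc f\big)\leq M(\E f,0).
\end{align}
If in addition
\begin{align}\label{conv}
s\mapsto M(x,\sqrt s)\quad\text{is convex for each } x\in\Omega,
\end{align}
then no correction term is needed:
\begin{align}\label{prodb}
\E\, M\big(f,\sigma(f)\big)\leq M(\E f,0).
\end{align}
Both assertions become false if $\frac13,\frac23$ in \eqref{sigma} are replaced by any other nonnegative weights with sum $1$.
\end{theorem}

Section~\ref{appl} discusses earlier work and examples. In Section~\ref{two} we show that \eqref{MA} is equivalent to a two-point inequality, and we deduce \eqref{cube} and Corollary~\ref{cor}. In Section~\ref{sharp} we show that this two-point inequality cannot be improved, which completes Theorem~\ref{main}. Theorem~\ref{prod} is proved in Section~\ref{simplex} by a maximum principle on the simplex.

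\subsection{Earlier work and the classical inequalities}\label{appl}

\subsubsection{The Euclidean two-point inequality}
Following Bobkov \cite{Bob}, the usual way to prove $\E M(f,\|\nabla f\|_2)\leq M(\E f,0)$ on the cube is to iterate
\begin{align}\label{euclid}
M\big(x+a,\sqrt{a^2+(y+b)^2}\big)+M\big(x-a,\sqrt{a^2+(y-b)^2}\big)\leq2M(x,|y|).
\end{align}
Ivanisvili and Volberg \cite{IV32} verified \eqref{euclid} for $\Re(x+iy)^{3/2}$ with the help of a computer. Ivanisvili, Nazarov and Volberg \cite{INV} proved it for those $M$ which are minimax duals of Bellman functions for the dyadic square function. They also noted that \eqref{MA} is the infinitesimal form of \eqref{euclid}. Ivanisvili and Russell \cite{IR} discuss the gap between the two conditions and remark that \eqref{MA} need not imply \eqref{euclid}.

We know of no earlier inequality on the cube valid for every admissible $M$. The extensions of \cite{IV} by Duggal, Malliaris, Melbourne and Roberto \cite{DMMR} go in another direction, that of Markov semigroups with a curvature bound. The sharp $L^1$ Poincar\'e inequality on the cube, recently obtained by Han and Wang \cite{HW}, rests on a different method and is not covered here.

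In the examples below $M$ is differentiable for $y>0$, so \eqref{conv} means that $M_y/y$ is nondecreasing in $y$.

\subsubsection{Bobkov's inequality and the log-Sobolev inequality}
Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. Bobkov \cite{Bob} proved
\begin{align}\label{bobkov}
I(\E f)\leq\E\sqrt{I^2(f)+\sigma(f)^2},\qquad 0\leq f\leq1,
\end{align}
on the uniform cube. For versions with non-symmetric measures see Bobkov--G\"otze \cite{BG} and Barthe--Maurey \cite{BM}. Inequality \eqref{bobkov} holds on every product space, and so does
\begin{align}\label{lsi}
\E f\ln f-\E f\ln\E f\leq\frac12\,\E\frac{\sigma(f)^2}{f}
\end{align}
for positive $f$ bounded away from $0$ and $\infty$.

\medskip
\emph{Proof of \eqref{bobkov} and \eqref{lsi}.} The functions $-\sqrt{I^2(x)+y^2}$ and $x\ln x-\frac{y^2}{2x}$ are admissible by \cite[Section 1.1]{IV}, and they satisfy \eqref{conv}. Apply \eqref{prodb}. \hfill$\square$

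\subsubsection{Beckner's inequality and Hermite functions}
Let $p>1$ and $k=1/(p-1)$. Let $H_k$ solve $H_k''-qH_k'+kH_k=0$ with $H_k(q)\sim q^k$ as $q\to+\infty$. For $q$ to the right of the largest zero of $H_k$ put
\begin{align*}
F_k(t)=\frac{H_{k+1}(q)}{H_k(q)^{1+1/k}},\qquad t=\frac{H_k'(q)}{H_k(q)},
\end{align*}
and let $F_k(0)=1$. It is shown in \cite[Section 2]{IVH} that $H_k'=kH_{k-1}$, that $t$ is positive and decreasing in $q$, that $F_k'(t)=-pH_k(q)^{-1/k}$, and that $M=x^pF_k(y/x)$ is admissible for $x>0$, with zero determinant in \eqref{MA}. For $p<2$ the resulting Gaussian inequality improves Beckner's. We claim that on every product space
\begin{align}\label{beck}
\E\, f^pF_{\frac1{p-1}}\Big(\frac{\sigma(f)}{f}\Big)\leq(\E f)^p,\qquad 1<p\leq2,
\end{align}
for $f$ as in \eqref{lsi}. The case $p=3/2$ on the uniform cube is in \cite{IV32}.

\medskip
\emph{Proof of \eqref{beck}.} We have
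\begin{align*}
\frac{F_k'(t)}{t}=-\frac{p}{k\,(H_k^{1/k})'},\qquad (H_k^{1/k})''=-(k-1)H_k^{\frac1k-2}\big(H_{k-1}^2-H_kH_{k-2}\big).
\end{align*}
Tur\'an's inequality \cite[Lemma 2]{IVH} says that the last bracket is positive in our range of $q$. Since $k\geq1$, the ratio $F_k'(t)/t$ is nondecreasing in $t$, and \eqref{prodb} applies. \hfill$\square$

\medskip
Just beyond $p=2$ inequality \eqref{beck} fails, already on $\{-1,1\}$. Indeed, the expansion $H_k(q)=q^k\big(1-\frac{k(k-1)}{2q^2}+O(q^{-4})\big)$ and the formula for $F_k'$ give
\begin{align*}
F_k(t)=1-\frac{p(p-1)}2t^2-\frac{p(p-1)^2(p-2)}8t^4+O(t^6).
\end{align*}
For $f=1+ax_1$ the left side of \eqref{beck} is therefore
\begin{align*}
1+\frac{p(p-1)(p-2)(9-4p)}{12}\,a^4+O(a^6),
\end{align*}
which exceeds $1$ when $2<p<9/4$ and $a\neq0$ is small. So a correction as in \eqref{cube} is needed even for exact solutions of the Monge--Amp\`ere equation.

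\subsubsection{The $\arccos$ function}
The admissible function built in \cite[Section 3.1.5]{IV} from $M(x,0)=x\arccos(-x)+\sqrt{1-x^2}$, $|x|<1$, has $M_y=-\sqrt r$, where $y^2=r(e^r-x^2)$. Hence $M_y/y=-(e^r-x^2)^{-1/2}$ increases in $y$, and this inequality also extends to all product spaces in the form \eqref{prodb}.

\subsubsection{Concluding remarks}
When the gradient is spread over many coordinates, the correction in \eqref{cube} can be made much smaller. The proof shows that the second argument of $M$ may be replaced by the square root of
\begin{align}\label{log}
\|\nabla f\|_2^2+\|\nabla f\|_\infty^2\Big(\frac76+\frac13\ln\frac{\|\nabla f\|_2}{\|\nabla f\|_\infty}\Big),
\end{align}
understood as $0$ where $\nabla f=0$. We do not know whether the logarithm can be replaced by a constant. We also do not know the best coefficient of $\osc f$ in \eqref{proda}. By Theorem~\ref{main} it is at least $(\kappa-1)/2$.

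\section{The exact two-point inequality. The proof of \eqref{cube}}\label{two}

Set
\begin{align*}
E(u)=e^{u^2/2},\qquad J(u)=\int_0^uE(t)\,dt,\qquad w(u)=E(u)-uJ(u).
\end{align*}
Then $w(0)=1$ and $w'=-J$. So $w$ has exactly one positive zero, namely $\kappa$, and $\kappa>1$ because $J(1)<E(1)$. Define an even function $\varphi$ on $\R$ by $\varphi(J(u))=E(u)$. At $s=J(u)$ we have
\begin{align}\label{phi}
\varphi'(s)=u,\qquad \varphi(s)\varphi''(s)=1,\qquad \varphi(s)-s\varphi'(s)=w(u).
\end{align}
Thus the line $\kappa s$ is tangent to $\varphi$ at $s=J(\kappa)$. Put $c_0=1/J(\kappa)$ and
\begin{align*}
\Lambda(a,y)=\begin{cases}|y|\,\varphi(a/y), & |y|>c_0|a|,\\ \kappa|a|, & |y|\leq c_0|a|.\end{cases}
\end{align*}
The function $\Lambda(\cdot,1)$ is convex, so by homogeneity $\Lambda$ is convex for $y\geq0$. By \eqref{phi} it is nondecreasing in $|y|$, and strictly increasing for $|y|\geq c_0|a|$. Hence $\Lambda$ is a norm on $\R^2$. It will replace the Euclidean norm in \eqref{euclid}.

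\begin{theorem}\label{equiv}
For a continuous $M:\Omega\times\R_+\to\R$ these two properties are equivalent:
\begin{itemize}
\item[\textup{(i)}] $M$ is admissible;
\item[\textup{(ii)}] for all real $x,a,y,b$ with $x\pm a\in\Omega$,
\begin{align}\label{twopoint}
M\big(x+a,\Lambda(a,y+b)\big)+M\big(x-a,\Lambda(a,y-b)\big)\leq2M(x,|y|).
\end{align}
\end{itemize}
\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{reg}
An admissible $M$ is concave and nonincreasing in $y$, and $M(x,\sqrt{y^2+h})$ is admissible for every $h>0$. If $\Omega'$ is a compact interval in the interior of $\Omega$, then on $\Omega'\times\R_+$ the function $M$ is a locally uniform limit of admissible functions $M_k$ with $M_k(x,\sqrt s)$ smooth. If $M$ satisfies \eqref{conv}, so do the $M_k$.
\end{lemma}

\begin{proof}
Concavity follows from $M_{yy}\leq0$. To prove monotonicity we may mollify $M$ in $x$. Then $M_{xx}$ is continuous up to $y=0$, and \eqref{MA} gives $M_y\leq Cy$ for $0<y<1$, locally in $x$. So the right derivative in $y$ at $0$ is nonpositive, and concavity gives the claim.

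For $B(x,s)=M(x,\sqrt s)$ condition \eqref{MA} is equivalent to
\begin{align*}
\begin{pmatrix}B_{xx}+2B_s & B_{xs}\\ B_{xs} & B_{ss}+\frac{B_s}{2s}\end{pmatrix}\leq0 .
\end{align*}
Since $B_s\leq0$ and $\frac1s\geq\frac1{s+h}$, this inequality passes to the translates $B(x+\xi,s+h)$ with $h>0$. Average these translates against a smooth probability density supported in $|\xi|<1/k$, $0<h<1/k$.
\end{proof}

Each instance of \eqref{twopoint}, and of Lemma~\ref{step} below, involves $M$ only on a compact set. We can push this set away from the endpoints of $\Omega$ by a slight contraction in $x$, and then use continuity. So in proving those inequalities we may assume that $M(x,\sqrt s)$ is smooth.

\begin{lemma}\label{curve}
Let $M$ be smooth and admissible, and let $x\pm a\in\Omega$. If $\psi\in C^2[-1,1]$ is positive and $\psi\psi''\geq a^2$, then $s\mapsto M(x+as,\psi(s))$ is concave.
\end{lemma}

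\begin{proof}
The second derivative is $a^2M_{xx}+2a\psi'M_{xy}+(\psi')^2M_{yy}+\psi''M_y$. As $M_y\leq0$, the last term is at most $a^2M_y/\psi$. Now apply \eqref{MA} to the vector $(a,\psi')$.
\end{proof}

\begin{lemma}\label{join}
For any $c_+,c_-\geq c_0$ there is a positive $\psi\in C^2[-1,1]$ with
\begin{align*}
\psi\psi''\geq1,\qquad \psi(\pm1)=\Lambda(1,c_\pm),\qquad \psi(0)=\frac{c_++c_-}2 .
\end{align*}
\end{lemma}

\begin{proof}
On $[-1,1]$ the even functions $\psi_\pm(s)=\Lambda(s,c_\pm)=c_\pm\varphi(s/c_\pm)$ satisfy $\psi_\pm\psi_\pm''=1$. If $c_+=c_-$, take $\psi=\psi_+$. Otherwise put $A=\frac12(\psi_++\psi_-)$ and $\delta=\frac12(\psi_+-\psi_-)$, so that
\begin{align*}
A''=\frac{A}{A^2-\delta^2},\qquad \delta''=-\frac{\delta}{A^2-\delta^2}.
\end{align*}
By the strict monotonicity of $\Lambda$, the function $\delta$ has no zeros on $[-1,1]$. Define
\begin{align*}
\theta(s)=\frac{\int_0^s\delta(t)^{-2}\,dt}{\int_0^1\delta(t)^{-2}\,dt},\qquad \psi=A+\theta\delta .
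\end{align*}
Then $|\theta|\leq1$, $\theta(0)=0$ and $\theta(\pm1)=\pm1$. Hence $\psi$ is positive and takes the three required values. Since $\delta^2\theta'$ is constant, $(\theta\delta)''=\theta\delta''$. Therefore
\begin{equation*}
\psi\psi''=\frac{(A+\theta\delta)(A-\theta\delta)}{A^2-\delta^2}\geq1 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
(i) implies (ii): for $a=0$ use concavity and monotonicity in $y$. For $a\neq0$ take $\psi$ from Lemma~\ref{join} with $c_\pm=\max\{c_0,|y\pm b|/|a|\}$. Then $|a|\psi(\pm1)=\Lambda(a,y\pm b)$ and $|a|\psi(0)\geq|y|$. By Lemma~\ref{curve} applied to $|a|\psi$, the left side of \eqref{twopoint} is at most $2M(x,|a|\psi(0))\leq2M(x,|y|)$.

(ii) implies (i): fix $a,b$ and a test function $\chi\geq0$ supported in the interior of the domain. Put
\begin{align*}
h(t)=\iint M\big(x+ta,\Lambda(ta,y+tb)\big)\chi(x,y)\,dx\,dy .
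\end{align*}
For small $t$ a change of variables moves the dependence on $t$ onto $\chi$ and a smooth Jacobian. So $h$ is smooth near $0$, and $h''(0)$ is continuous under locally uniform convergence of $M$. Since $\Lambda(ta,y+tb)=y+tb+\frac{t^2a^2}{2y}+O(t^3)$, we have
\begin{align*}
h''(0)=\Big\langle a^2\Big(M_{xx}+\frac{M_y}y\Big)+2abM_{xy}+b^2M_{yy},\ \chi\Big\rangle
\end{align*}
for smooth $M$, and hence for continuous $M$. By (ii), $h(t)+h(-t)\leq2h(0)$, so $h''(0)\leq0$.
\end{proof}

\subsection{Proof of \eqref{cube} and \eqref{log}}
Define $N_0=0$ and
\begin{align*}
N_n(v_1,\dots,v_n)=\Lambda\big(v_n,N_{n-1}(v_1,\dots,v_{n-1})\big).
\end{align*}
Each $N_n$ is a norm, because $\Lambda$ is a norm nondecreasing in $|y|$. We claim that
\begin{align}\label{Nn}
\E\, M\big(f,N_n(\nabla f)\big)\leq M(\E f,0).
\end{align}
The induction is the standard one \cite{Bob,IV32}. Write $f=g+x_na$, where $g$ and $a$ are functions on $\{-1,1\}^{n-1}$, and set $y_\pm=N_{n-1}(\nabla g\pm\nabla a)$. By \eqref{twopoint} and the triangle inequality,
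\begin{align*}
\E_nM\big(f,N_n(\nabla f)\big)&=\frac12\sum_\pm M\big(g\pm a,\Lambda(a,y_\pm)\big)\\
&\leq M\Big(g,\frac{y_++y_-}2\Big)\leq M\big(g,N_{n-1}(\nabla g)\big).
\end{align*}
This proves \eqref{Nn}. Since $M$ is nonincreasing in $y$, it remains to bound $N_n$ from above. Put $\lambda=\kappa-1$.

\begin{lemma}\label{bound}
For all $y\geq0$ we have $\Lambda(1,y)\leq\lambda+\sqrt{1+(y-\lambda)^2}$.
\end{lemma}

\begin{proof}
For $y\leq c_0$ the left side equals $\lambda+1$. For $y>c_0$ write $y=1/J(u)$ with $0<u<\kappa$, so that $\Lambda(1,y)=E/J$. It is enough to show that
\begin{align*}
P(u)=J^2+(1-\lambda J)^2-(E-\lambda J)^2\geq0\quad\text{on }[0,\kappa].
\end{align*}
We have $P(0)=0$. Also $P(\kappa)\geq0$, because $E-\lambda J=J$ at $u=\kappa$. Next, $P'=2EQ$ with $Q=J-uE+\lambda(E-1+uJ)$, and
\begin{align*}
Q(0)=0,\qquad \frac{Q'(u)}{uE(u)}=2\lambda+\lambda\int_0^1e^{-u^2(1-t^2)/2}\,dt-u .
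\end{align*}
The last expression is decreasing in $u$ and positive at $0$. So $Q$ is positive at first and changes sign at most once. Hence the minimum of $P$ on $[0,\kappa]$ is attained at an endpoint.
\end{proof}

We now show by induction that $N_n(v)\leq\|v\|_2+\lambda\|v\|_\infty$. Let $m=\|v\|_\infty$, $a=|v_n|$ and $r^2=v_1^2+\dots+v_{n-1}^2$. The triangle inequality and Lemma~\ref{bound} give
\begin{align*}
N_n(v)\leq\Lambda(a,r+\lambda m)\leq\Lambda(a,r+\lambda a)+\lambda(m-a)\leq\sqrt{a^2+r^2}+\lambda m .
\end{align*}
Together with \eqref{Nn} this proves \eqref{cube}.

For \eqref{log}, note that $0<\varphi''\leq1$, so $(\varphi^2)''=2+2(\varphi')^2\leq2+2s^2$. Since $\Lambda(s,1)\leq\varphi(s)$, we get $\Lambda(a,y)^2\leq y^2+a^2+a^4/(6y^2)$. Let $\|v\|_\infty=1$ and $s_k=v_1^2+\dots+v_k^2$. Define
\begin{align*}
z_0=1,\qquad z_k=z_{k-1}+v_k^2+\frac{v_k^4}{6z_{k-1}} .
\end{align*}
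Then $N_k(v_1,\dots,v_k)^2\leq z_k$ by induction, and $z_{k-1}\geq1+s_{k-1}\geq\max\{1,s_k\}$. Therefore
\begin{align*}
N_n(v)^2\leq1+s_n+\frac16\int_0^{s_n}\frac{ds}{\max\{1,s\}}=s_n+\frac76+\frac16\ln s_n ,
\end{align*}
which is the bound in \eqref{log}. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor}}
Suppose first that the gradient of $f:\R^n\to\Omega$ is bounded and uniformly continuous. On $\{-1,1\}^{nk}$ consider $f_k=f(\xi)$, where $\xi_i=k^{-1/2}\sum_{j=1}^kx_{ij}$. Its discrete derivative in $x_{ij}$ equals $k^{-1/2}(\partial_if(\xi)+o(1))$, uniformly as $k\to\infty$. Hence
\begin{align*}
\|\nabla f_k\|_2=\|\nabla f(\xi)\|_2+o(1),\qquad \|\nabla f_k\|_\infty=O(k^{-1/2}),
\end{align*}
and \eqref{gauss} follows from \eqref{cube} and the central limit theorem.

For a general smooth $f$, let $T$ act on each coordinate by $t\mapsto\Phi^{-1}(\eps+(1-2\eps)\Phi(t))$. This function is bounded. Its derivative vanishes at infinity and lies in $(0,1]$, by the concavity of $I$. So the first case applies to $f\circ T$, and $\|\nabla(f\circ T)\|_2\leq\|\nabla f\|_2\circ T$. We obtain \eqref{gauss} for the image of $\gamma$ under $T$, which is $\gamma$ conditioned on a box. As $\eps\to0$ the boxes increase to $\R^n$. Since $M$ is bounded above, monotone convergence finishes the proof. \hfill$\square$

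\section{Sharpness: the smallest possible norm}\label{sharp}

The next proposition shows that no value of $\Lambda$ in \eqref{twopoint} can be lowered, even when $b=0$.

\begin{proposition}\label{opt}
Let $y_0\geq0$ and $0\leq z<\Lambda(1,y_0)$. There is an admissible $M$ with $M(x,\sqrt y)\in C^2(\R\times\R_+)$ such that $M(1,z)=M(-1,z)>M(0,y_0)$.
\end{proposition}

\begin{proof}
Choose $h>0$ so that $z_1=\sqrt{z^2+h}$ is less than $\Lambda(1,y_0)$ and different from $\kappa$. Put $y_1=\sqrt{y_0^2+h}$. For a function $g(r)$ write $\mathcal Dg=g^2g''+(g-rg')^3$.

\emph{Step 1.} We construct a smooth even concave $g$ on $\R$, tending to $-\infty$ at infinity, such that
\begin{align}\label{g}
\mathcal Dg>0\qquad\text{and}\qquad z_1\max\{g(1/z_1),0\}<y_1g(0).
\end{align}
As $u$ runs over $(-\kappa,\kappa)$, the quantity $r=J/E$ increases from $-1/\kappa$ to $1/\kappa$, since $dr/du=w/E$. Define $g_*(r)=1/E$. Then $\Lambda(r,g_*(r))=1$ and
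\begin{align*}
g_*'=-\frac uw,\qquad g_*-rg_*'=\frac1w,\qquad g_*^2g_*''=-\frac1{w^3}.
\end{align*}
For $0<\theta<1$ let $g_\theta(r)=g_*(\theta r)$ on $|r|\leq1/\kappa$, and continue $g_\theta$ by its tangent lines. This is an even concave $C^1$ function with bounded second derivative and $g_\theta(0)=1$. Since $0<w\leq1$, we have $\mathcal Dg_\theta\geq1-\theta^2$ for $|r|\neq1/\kappa$.

Let $\theta\to1$. If $z_1<\kappa$, then $g_\theta(1/z_1)\to-\infty$, because $g_*'(r)\to-\infty$ as $r\to1/\kappa$. If $z_1>\kappa$, then $z_1g_\theta(1/z_1)$ tends to $y_*=z_1g_*(1/z_1)$. Here $\Lambda(1,y_*)=z_1<\Lambda(1,y_0)$, so $y_*<y_0<y_1$. In both cases we can fix $\theta$ for which $g_\theta$ satisfies the second condition in \eqref{g}.

Let $g$ be the convolution of $g_\theta$ with a narrow even mollifier. It coincides with $g_\theta$ for large $|r|$ and is close to $g_\theta$ in $C^1$, while $g''$ is an average of nearby values of $g_\theta''$. Hence $\mathcal Dg\geq1-\theta^2-o(1)$ as the mollifier shrinks, and \eqref{g} holds.

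\emph{Step 2.} For $y>0$ put $c(x,y)=yg(x/y)$. Let $\mathcal Q_c$ be the quadratic form of the matrix in \eqref{MA} with $c$ in place of $M$. At the point $(r,1)$,
\begin{align*}
\mathcal Q_c(\xi,\eta)=g''(\xi-r\eta)^2+(g-rg')\xi^2,\qquad dc(\xi,\eta)=g'\xi+(g-rg')\eta .
\end{align*}
By concavity $g-rg'\geq g(0)>0$. The kernel of $dc$ is spanned by $(g-rg',-g')$, and on this vector $\mathcal Q_c$ equals $\mathcal Dg>0$. The set $\{g\geq0\}$ is compact, so there is $C$ such that $\mathcal Q_c+C(dc)^2\geq0$ for all $r$ in it. Take an integer $K\geq3$ with $K-1\geq Cg(0)$. Then
\begin{align*}
\mathcal Q_{c^K}=Kc^{K-2}\big(c\,\mathcal Q_c+(K-1)(dc)^2\big)\geq0
\end{align*}
wherever $c\geq0$, first for $y=1$ and then for all $y>0$ by homogeneity. Thus $M_0=-\max\{c,0\}^K$ is $C^2$, is nonincreasing in $y$, and satisfies \eqref{MA} for $y>0$. As in Lemma~\ref{reg}, the function $M(x,y)=M_0(x,\sqrt{y^2+h})$ is admissible. It is even in $x$ and has the required smoothness. Finally, $M(1,z)>M(0,y_0)$ by \eqref{g}.
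\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
If $\alpha\geq1$ and $\alpha+\beta\geq\kappa$, then \eqref{ab} follows from \eqref{cube}, since $\|v\|_2\geq\|v\|_\infty$.

Conversely, assume \eqref{ab}. Admissibility is preserved by the substitutions $(x,y)\mapsto(x_0+tx,ty)$ with $t>0$, so an example on $\R$ can be moved into any $\Omega$. The choice $M=x^2-y^2$, $f=x_1+\dots+x_n$ gives $\sqrt n\leq\alpha\sqrt n+\beta$ for all $n$, so $\alpha\geq1$. If $\alpha+\beta<\kappa=\Lambda(1,0)$, take $M$ from Proposition~\ref{opt} with $y_0=0$ and $z=\alpha+\beta$. Then \eqref{ab} fails for $f=x_1$. \hfill$\square$

\section{The maximum principle on the simplex. The proof of Theorem~\ref{prod}}\label{simplex}

The two-point inequality is now replaced by a statement about one arbitrary coordinate.

\begin{lemma}\label{step}
Let $M$ be admissible. Let $X$ be a random variable with values in a compact subinterval of $\Omega$ of length $d$, and let $R\geq0$, $T\geq d$ be bounded random variables. Put $S=\frac13(X-\E X)^2+\frac23\Var X$. Then
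\begin{align}\label{stepa}
\E\, M\big(X,\sqrt{R^2+S}+T\big)\leq M(\E X,\E R+\E T).
\end{align}
If $M$ satisfies \eqref{conv}, then
\begin{align}\label{stepb}
\E\, M\big(X,\sqrt{R^2+S}\big)\leq M(\E X,\E R).
\end{align}
\end{lemma}

On two equally likely points, \eqref{stepb} shows that \eqref{MA} and \eqref{conv} together imply the Euclidean inequality \eqref{euclid}.

\begin{proof}
By Lemma~\ref{reg} and uniform approximation, we may assume that $M(x,\sqrt s)$ is smooth, that $R>0$, and that the probability space is $\{1,\dots,l\}$ with weights $\pi_i$. Write $X_i,R_i,T_i$ for the values at $i$.

\emph{Step 1. An operator on the simplex.} Let $\mathcal P$ be the simplex of probability vectors $\nu\in\R^l$, with vertices $e_i$. Let $D_iU$ and $D_i^2U$ be the first and second derivatives of $t\mapsto U(\nu+t(e_i-\nu))$ at $t=0$. Set
\begin{align*}
LU=\frac12\sum_i\nu_iD_i^2U,\qquad \Gamma(U)=\sum_i\nu_i(D_iU)^2 .
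\end{align*}
The chain rule, the product rule and the identity $\sum_i\nu_iD_iU=0$ give
\begin{align}\label{rules}
L\Psi(U)=\Psi'(U)LU+\tfrac12\Psi''(U)\Gamma(U),\qquad L(\nu_iU)=\nu_i(L+D_i)U .
\end{align}
Consider the following functions of $\nu$:
\begin{align*}
m=\sum_i\nu_iX_i,\qquad V=\sum_i\nu_i(X_i-m)^2,\qquad S_i=\frac13(X_i-m)^2+\frac23V .
\end{align*}
Note that $S_i(e_i)=0$ and that $S_i(\pi)$ is the value of $S$ at $i$. We have $D_jm=X_j-m$, $Lm=0$, $\Gamma(m)=V$, $LV=-V$ and $D_jV=(X_j-m)^2-V$. It follows that
\begin{align*}
LS_i=-\frac V3,\qquad D_jS_i=\frac23\big[(X_j-m)(X_j-X_i)-V\big].
\end{align*}
Consequently
\begin{align}\label{S}
(L+D_i)S_i=-V,\qquad \Gamma(S_i)\leq\frac49d^2V,\qquad S_i\leq\frac{d^2}3 .
\end{align}
For the second relation, observe that $\Gamma(S_i)$ is $\frac49$ times the $\nu$-variance of $(X-m)(X-X_i)$. For the third, let $X$ take values in $[m-a,m+b]$ with $a+b=d$. Then $V\leq ab$ and $(X_i-m)^2\leq a^2+b^2$.

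On $\mathcal P\times\R_+$, with variables $(\nu,s)$, put $\mathcal A=L+V\partial_s$. For a smooth positive function $Y$ we have
\begin{align*}
\mathcal A\,M(m,Y)=\frac12\sum_i\nu_i\big[M_{xx}(D_im)^2+2M_{xy}D_im\,D_iY+M_{yy}(D_iY)^2\big]+M_y\,\mathcal AY .
\end{align*}
Since $M_y\leq0$ and $V=\sum_i\nu_i(D_im)^2$, condition \eqref{MA} shows that
\begin{align}\label{super}
\mathcal AY\geq\frac V{2Y}\quad\text{implies}\quad \mathcal A\,M(m,Y)\leq0 .
\end{align}

\emph{Step 2. The maximum principle.} Let $U$ be smooth on $\mathcal P\times\R_+$, with $U\geq-C(1+s)$, $\mathcal AU\leq0$, and $U(e_i,s)\geq0$ for all $i$ and $s$. We claim that $U\geq0$.

Choose $\eta>0$ with $\cos(\eta m)\geq\frac12$ on $\mathcal P$, and set
\begin{align*}
W=e^{\eta^2s/2}\cos(\eta m)+1-\sum_i\nu_i^2>0 .
\end{align*}
Then $\mathcal AW=-(1-\sum_i\nu_i^2)$, which is negative unless $\nu$ is a vertex. For $\eps>0$ the function $U+\eps W$ tends to $+\infty$ as $s\to\infty$, so it attains its minimum. At that point its derivative in $s$ is nonnegative. So is $D_i^2(U+\eps W)$ whenever $\nu_i>0$, since $\nu+t(e_i-\nu)\in\mathcal P$ for small $t$ of either sign. Thus $\mathcal A(U+\eps W)\geq0$ there, and $\nu$ must be a vertex. Hence $U+\eps W\geq0$, and we let $\eps\to0$.

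\emph{Step 3. Proof of \eqref{stepb}.} Let $Y=\big((\sum_i\nu_iR_i)^2+s\big)^{1/2}$. It is convex in $\nu$, so $\mathcal AY\geq V\partial_sY=V/(2Y)$. Let $\ell_i$ be the affine function tangent to $s\mapsto M(X_i,\sqrt{R_i^2+s})$ at $s=S_i(\pi)$. Put
\begin{align*}
U(\nu,s)=M(m,Y)-\sum_i\nu_i\,\ell_i\big(s+S_i(\nu)\big).
\end{align*}
By \eqref{rules} and \eqref{S}, the operator $\mathcal A$ annihilates the sum. So $\mathcal AU\leq0$ by \eqref{super}. Convexity \eqref{conv} gives both $U(e_i,s)\geq0$ and $U\geq-C(1+s)$. By Step 2 we get $U(\pi,0)\geq0$, which is \eqref{stepb}.

\emph{Step 4. Proof of \eqref{stepa}.} Define the constants
\begin{align*}
\rho_i=\sqrt{R_i^2+S_i(\pi)},\qquad G_i=\rho_i+T_i>d,\qquad K_i=1+\frac{d^2}{2G_i^2}\leq\frac32,
\end{align*}
and the functions
\begin{align*}
Z_i(\nu)=\sqrt{G_i^2-K_iS_i(\nu)},\qquad Y=\sum_i\nu_iZ_i .
\end{align*}
By \eqref{S} we have $Z_i^2\geq G_i^2/2$, and therefore $K_i^2d^2/(9Z_i^2)\leq K_i-1$. Using \eqref{rules} and \eqref{S},
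\begin{align*}
(L+D_i)Z_i=\frac{K_iV}{2Z_i}-\frac{K_i^2\,\Gamma(S_i)}{8Z_i^3}\geq\frac V{2Z_i}\Big(K_i-\frac{K_i^2d^2}{9Z_i^2}\Big)\geq\frac V{2Z_i}.
\end{align*}
By Jensen's inequality $\mathcal AY=LY\geq\frac V2\sum_i\nu_i/Z_i\geq V/(2Y)$. Also $Y(e_i)=G_i$. So \eqref{super} and Step 2 apply to $U=M(m,Y)-\sum_i\nu_iM(X_i,G_i)$, and they give
\begin{align*}
\sum_i\pi_iM(X_i,G_i)\leq M(\E X,Y(\pi)).
\end{align*}
It remains to check that $Z_i(\pi)\geq R_i+T_i$. Since $S_i(\pi)=\rho_i^2-R_i^2\leq2G_i(\rho_i-R_i)$, we have
\begin{align*}
G_i^2-(R_i+T_i)^2=S_i(\pi)+2T_i(\rho_i-R_i)\geq\Big(1+\frac d{G_i}\Big)S_i(\pi)\geq K_iS_i(\pi).
\end{align*}
Thus $Y(\pi)\geq\E R+\E T$, and \eqref{stepa} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{prod}}
Fix the first $n-1$ variables and apply Lemma~\ref{step} in the last one, with
\begin{align*}
X=f,\qquad R=\Big(\sum_{j<n}\sigma_j(f)^2\Big)^{1/2},\qquad T=\osc f,\qquad d=\osc_nf .
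\end{align*}
Then $\sqrt{R^2+S}=\sigma(f)$. Let $g=\E_nf$. Minkowski's inequality gives $\sigma(g)\leq\E_nR$ and $\osc g\leq\E_nT$ almost everywhere. Hence \eqref{stepa} yields
\begin{align*}
\E_nM\big(f,\sigma(f)+\osc f\big)\leq M\big(g,\sigma(g)+\osc g\big),
\end{align*}
and \eqref{proda} follows by induction on $n$. In the same way \eqref{stepb} gives \eqref{prodb}.

Now suppose that \eqref{proda} or \eqref{prodb} holds for $M=x\ln x-\frac{y^2}{2x}$ with weights $\tau,1-\tau$ in place of $\frac13,\frac23$. Let $\xi$ be a two-valued random variable with $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^3\neq0$. Take $f=\prod_{j=1}^n(1+\eps\xi_j)$, where the $\xi_j$ are independent copies of $\xi$ and $|\eps|$ is small. Then $\E f=1$, and both $\E f\ln f$ and $\E[\sigma(f)^2/f]$ are proportional to $n$. On the other hand $\osc f\leq Cf$ with $C$ independent of $n$, so $\E[(\osc f)^2/f]\leq C^2$. Dividing by $n$ and letting $n\to\infty$, we find
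\begin{align*}
\E(1+\eps\xi)\ln(1+\eps\xi)\leq\frac{\eps^2}2\,\E\frac{\tau\xi^2+1-\tau}{1+\eps\xi}.
\end{align*}
The terms of order $\eps^2$ cancel, leaving $(3\tau-1)\eps^3\,\E\xi^3\leq O(\eps^4)$. Since $\eps$ may have either sign, $\tau=\frac13$. \hfill$\square$

\subsection{Relation to stochastic calculus}
The proofs above do not use stochastic processes, but several ingredients come from them. The operator $L$ generates the Wright--Fisher diffusion. The first identity in \eqref{S} reflects the fact that $S_i$ is the mean total quadratic variation of $m$, given absorption at $e_i$. For two points this is a conditional exit time of Brownian motion from an interval. The idea of combining such exit times with convexity in $y^2$ is due to Barthe and Maurey \cite{BM}; see also \cite{INV}. It is noted in \cite{IV32} that this approach gives \eqref{euclid} for $b=0$. Step 3 adapts it to all $b$ and all distributions. The weights $\frac13,\frac23$ also occur in Delyon's exponential inequality for martingales \cite{Del}.

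Finally, $w(u)={}_1F_1(-\frac12,\frac12,\frac{u^2}2)$. So $\kappa$ coincides with the best constant, found by Davis \cite{Dav}, in the inequality $\E|B_\tau|\leq\kappa\,\E\sqrt\tau$ for Brownian stopping times. Davis's constants for exponents at least $2$ entered estimates on the cube in \cite{INV}. Theorem~\ref{main} shows that his constant for the exponent $1$ governs the whole class \eqref{MA}.

\end{document}
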